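\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathbf m}
\newcommand{\s}{\mathbf s}
\newcommand{\bu}{\mathbf u}
\newcommand{\bj}{\mathbf j}
\newcommand{\um}{\underline{\mathbf m}}
\newcommand{\ooo}{\mathcal O}
\newcommand{\uuu}{\mathcal U}
\newcommand{\vvv}{\mathcal V}
\newcommand{\Sob}{\mathcal H}
\def\<{\langle}
\def\>{\rangle}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}

\begin{document}

\title[A short proof of the Eyring--Kramers law]{A short proof of the
Eyring--Kramers law for Fokker--Planck type operators}
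\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bony, Le Peutrec and Michel obtained complete asymptotic expansions for the
exponentially small eigenvalues of Fokker--Planck type operators with a Gibbs
state, allowing degenerate and non-reversible diffusions. We give a short proof
of their theorem under the same assumptions. It needs no eikonal or transport
equation, no graded matrices and no microlocal resolvent theory.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivations}

This paper concerns the low-lying spectrum, as $h\to0$, of
\begin{equation}\label{P}
P=-h\div\circ A\circ h\nabla+\frac12\big(b\cdot h\nabla+h\div\circ b\big)+c
\end{equation}
on $\R^d$, where the symmetric matrix field $A\geq0$ need not be invertible.
After conjugation and multiplication by $h$, the generators of the overdamped and
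kinetic Langevin dynamics take this form, with $h$ playing the role of the
temperature. Each well of the energy landscape produces one exponentially small
eigenvalue. The Eyring--Kramers law \cite{Kr} expresses it in terms of the well
and of the saddle points through which the process leaves it.

For reversible diffusions, the spectral form of this law was proved by Bovier,
Gayrard and Klein \cite{BGK} and, with a complete expansion, by Helffer, Klein
and Nier \cite{HKN}. H\'erau, Hitrik and Sj\"ostrand \cite{HHS08,HHS11} reached
non-elliptic operators that have a supersymmetric structure. Le Peutrec and
Michel \cite{LM} treated elliptic non-reversible diffusions without such a
structure. Bony, Le Peutrec and Michel \cite{BLM} then proved a theorem covering
both situations, and Delande \cite{De1,De2} adapted their WKB construction to
other degenerate models. For recent results on the related problem of mean
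transition times, see \cite{LRS,Ne}.

Our purpose is to give a simpler proof of the main result of \cite{BLM}, with
its original hypotheses and its complete expansion.

\subsection{Framework and result}

The hypotheses of this subsection are those of \cite{BLM}, and they remain in
force everywhere below. The coefficients in \eqref{P} are real, smooth in $x$,
and depend on $h\in\,]0,1]$. Uniformly in $(x,h)$,
\begin{equation}\label{growth}
\partial^\alpha A=\ooo(1)\ \ (|\alpha|\geq0),\qquad
\partial^\alpha b=\ooo(1)\ \ (|\alpha|\geq1),\qquad
\partial^\alpha c=\ooo(1)\ \ (|\alpha|\geq2).
\end{equation}
Each $a\in\{A,b,c\}$ has a classical expansion, meaning that
$\partial^\alpha(a-\sum_{k\leq n}h^ka^k)=\ooo(h^{n+1})$ on $\R^d$ for all $\alpha$
and $n$. We assume $A\geq0$ and $c^0\geq0$.

Let $\Theta_t$ be the flow of $b^0$ and $\widehat\Theta_t$ the Hamiltonian flow of
$b^0(x)\cdot\xi$. Put
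\[
\widetilde p(x,\xi)=c^0(x)+\frac{A^0(x)\xi\cdot\xi}{\<\xi\>^2},\qquad
\mathcal C=\{(x,0);\ b^0(x)=0,\ c^0(x)=0\},
\]
where $\<\xi\>^2=1+|\xi|^2$. We assume that $\mathcal C$ is finite and that the
next two conditions hold for some $T>0$. First, for $\rho$ near $\mathcal C$,
\begin{equation}\label{Harmo}\tag{Harmo}
\frac1{2T}\int_{-T}^T\widetilde p(\widehat\Theta_t\rho)\,dt
\geq\frac1C\dist(\rho,\mathcal C)^2 .
\end{equation}
Second, for each neighborhood of the projection of $\mathcal C$ to $\R^d$, there is
$C>0$ such that every $x$ outside it satisfies
\begin{equation}\label{Hypo}\tag{Hypo}
\operatorname{meas}\{t\in[-T,T];\ c^0(\Theta_tx)\geq1/C\}\geq1/C .
\end{equation}
We are also given a smooth function $f:\R^d\to\R$ such that, with $P^\dagger$ the
formal adjoint,
\begin{gather}
e^{-f/h}\in L^2(\R^d),\qquad f(x)\to+\infty\text{ as }|x|\to\infty,
\label{Confin}\tag{Confin}\\
P(e^{-f/h})=P^\dagger(e^{-f/h})=0,\label{Gibbs}\tag{Gibbs}\\
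f\text{ has finitely many critical points, all non-degenerate.}
\label{Morse}\tag{Morse}
\end{gather}

The domain of $P$ is $\mathcal D(P)=\{u\in L^2;\ Pu\in L^2\}$. By
\cite[Proposition~3.1 and Corollary~3.2]{HHS08}, applied at fixed $h$ to $P$ plus a
constant, the Schwartz space (hence $C_c^\infty$) is a core for $P$, and $P-z$ is
onto when $\Re z$ is negative enough. This is the only result on $P$ that we
import. In particular, $P^*$ is $P^\dagger$ with its maximal domain.

Let $\uuu$ be the set of critical points of $f$. Let $\uuu^{(0)}$ be the set of
its $n_0$ local minima, and $\uuu^{(1)}$ the set of saddle points, that is,
critical points of index one. Near a saddle point $\s$, the set $\{f<f(\s)\}$ has
two local components. The saddle is \emph{separating} if they lie in different
components of $\{f<f(\s)\}$, and $\vvv^{(1)}$ denotes the set of such points.

The minima are labeled as in \cite{HKN,HHS11}. Put $\sigma_1=+\infty$ and let
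$\sigma_2>\sigma_3>\cdots$ be the values of $f$ on $\vvv^{(1)}$. For $i=1,2,\dots$
in turn, consider each component $E$ of $\{f<\sigma_i\}$ containing no previously
chosen minimum. Choose a point $\m$ minimizing $f$ on $E$, and set
\[
E(\m)=E,\qquad\sigma(\m)=\sigma_i,\qquad S(\m)=\sigma_i-f(\m),\qquad
\bj(\m)=\partial E\cap\vvv^{(1)} .
\]
Every local minimum is chosen exactly once. The first one, $\um$, has
$E(\um)=\R^d$ and $\bj(\um)=\emptyset$. For the others, $E(\m)$ is bounded and
$\bj(\m)\neq\emptyset$. The last hypothesis is
\begin{equation}\label{Gener}\tag{Gener}
\begin{aligned}
&\text{each }\m\in\uuu^{(0)}\text{ is the only point minimizing }f\text{ on }E(\m),\\
&\text{and the sets }\bj(\m),\ \m\in\uuu^{(0)},\text{ are pairwise disjoint.}
\end{aligned}
\end{equation}

When a point $\bu$ is fixed, we abbreviate $A^0=A^0(\bu)$, $B=db^0(\bu)$ and
$H=\Hess f(\bu)$. The prefactor involves the following linear algebra from
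\cite{BLM}, which we reprove in Section~\ref{s2}.

\begin{lemma}\label{saddle}
At a saddle point $\s$, the matrix $\Lambda=2HA^0+B^\top$ has a simple real
eigenvalue $\mu=\mu(\s)<0$, and its other eigenvalues have positive real part. A
real eigenvector $\eta=\eta(\s)$ for $\mu$ can be normalized by
$A^0\eta\cdot\eta=|\mu|$. Then $H+\eta\eta^\top$ is positive definite, with
determinant $|\det H|$.
\end{lemma}

\begin{theorem}[Bony--Le Peutrec--Michel]\label{main}
There exist $\varepsilon_*,h_0>0$ such that, for $h\in\,]0,h_0]$, the spectrum of
$P$ in $\{\Re z<\varepsilon_*h\}$ consists of $n_0$ eigenvalues $\lambda(\m,h)$,
$\m\in\uuu^{(0)}$, counted with algebraic multiplicity. One has $\lambda(\um,h)=0$
and, for $\m\neq\um$,
\begin{equation}\label{EK}
\lambda(\m,h)=Z(\m)\,h\,e^{-2S(\m)/h}a_\m(h),\qquad
Z(\m)=\sum_{\s\in\bj(\m)}\frac{|\mu(\s)|}{2\pi}
\frac{(\det\Hess f(\m))^{1/2}}{|\det\Hess f(\s)|^{1/2}},
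\end{equation}
where $a_\m(h)\sim1+\sum_{j\geq1}a_{\m,j}h^j$ with real coefficients $a_{\m,j}$.
\end{theorem}

This is \cite[Theorem~2]{BLM}. Since these eigenvalues are $o(h)$, the conclusion
holds for every $\varepsilon_*$ for which the half-plane contains exactly $n_0$
eigenvalues. We do not discuss the semigroup corollaries of \cite{BLM}, or the
extension given there without \eqref{Gener}.

The original proof has three parts, and we replace each of them.

\emph{Separating the small eigenvalues.} In \cite{BLM}, this rests on the
resolvent estimates and the harmonic approximation of \cite{HHS08}, which use
Fourier integral operators with complex phase. Under \eqref{Gibbs}, one inequality
suffices (Proposition~\ref{gap}), and we prove it directly by compactness. The idea
of using flow averages as multipliers comes from \cite{HHS08}, and our first step
is close to Section~2 of that paper. Such arguments by contradiction are familiar
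from the study of damped waves \cite{Le}.

\emph{Constructing quasimodes.} The starting point is Kramers' error function
profile \cite{Kr}, as in \cite{BEGK,LM}. In \cite{BLM}, the argument of the error
function is corrected. This leads to a nonlinear eikonal equation, solved through
stable manifolds, and then to transport equations. We keep the argument linear and
add polynomials times a Gaussian. Each correction is then the solution of a finite
triangular linear system (Lemma~\ref{invert}). Perturbative corrections of Kramers'
profile appear at a formal level in the work of Pollak and Talkner \cite{PT,Ta}.
The quasimode estimates that we aim for (Proposition~\ref{quasi}) are those
identified in \cite{LM,BLM}.

\emph{Computing the eigenvalues.} In \cite{LM,BLM}, the quasimodes are projected
and orthonormalized, and the different exponential scales are separated by a
theorem on graded matrices. We treat all scales at once, by applying Rouch\'e's
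theorem to one determinant. The reduction to this determinant is the standard
Feshbach--Grushin method \cite{SZ}, which was used in \cite{LMN} to count small
eigenvalues.

Section~\ref{s2} contains the linear algebra and the a priori estimate. The
quasimodes are built near the saddle points in Section~\ref{s3} and globally in
Section~\ref{s4}. Section~\ref{s5} proves Theorem~\ref{main}. The appendix proves
the standard commutator bounds used in Section~\ref{s2}. The letter $C$ stands for
positive constants independent of $h$.

\section{Preliminary results}\label{s2}

\subsection{Consequences of the assumptions}

Adding and subtracting the two equations in \eqref{Gibbs} gives
$c=A\nabla f\cdot\nabla f-h\div(A\nabla f)$ and $2b\cdot\nabla f=h\div b$. In
particular,
\begin{equation}\label{order0}
c^0=A^0\nabla f\cdot\nabla f,\qquad b^0\cdot\nabla f=0\qquad\text{on }\R^d.
\end{equation}
With $\nabla_f=h\nabla+\nabla f$, the formula for $c$ says that the symmetric part
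of $P$ is $\nabla_f^\dagger A\nabla_f$. Thus, for $u\in C_c^\infty$,
\begin{equation}\label{energy}
\Re\<Pu,u\>=\|A^{1/2}\nabla_fu\|^2=\|A^{1/2}h\nabla u\|^2+\int c|u|^2 .
\end{equation}
So $P$ is maximal accretive, and $\|(P+1)^{-1}\|\leq1$. By \eqref{Gibbs} and the
Leibniz rule,
\begin{equation}\label{conj}
\begin{gathered}
P(ve^{-f/h})=he^{-f/h}L_+v,\qquad P^\dagger(ve^{-f/h})=he^{-f/h}L_-v,\\
L_\pm=-h\div A\nabla+(2A\nabla f\pm b)\cdot\nabla .
\end{gathered}
\end{equation}
The next lemma and its proof follow \cite[Section~2]{BLM}.

\begin{lemma}\label{critical}
One has $\mathcal C=\uuu\times\{0\}$. At each critical point, $HB+B^\top H=0$ and
\begin{equation}\label{Kalman}
\int_{-T}^TA^0e^{tB^\top}\xi\cdot e^{tB^\top}\xi\,dt\geq|\xi|^2/C,\qquad\xi\in\R^d .
\end{equation}
In particular, $\ker A^0\subset\C^d$ contains no nonzero $B^\top$-invariant subspace.
\end{lemma}

\begin{proof}
If $(\bu,0)\in\mathcal C$, then $\widehat\Theta_t(\bu,\xi)=(\bu,e^{-tB^\top}\xi)$. So
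\eqref{Harmo} gives \eqref{Kalman} at $\bu$ for small $\xi$, hence for all $\xi$.
Differentiating the second identity in \eqref{order0} gives
\begin{equation}\label{diff}
(db^0)^\top\nabla f+(\Hess f)\,b^0=0 .
\end{equation}
Together with the first identity, this shows that
$\nabla f(\bu)\in\ker B^\top\cap\ker A^0=\{0\}$. Conversely, at a critical point,
\eqref{order0} and \eqref{diff} give $c^0=0$ and $Hb^0=0$, so $b^0=0$.
Differentiating \eqref{diff} there yields $B^\top H+HB=0$.
\end{proof}

\subsection{The matrix $\Lambda$}

\begin{proof}[Proof of Lemma~\ref{saddle}]
We use the classical inertia argument for Lyapunov equations (compare \cite{OS}).
By Lemma~\ref{critical}, $H^{-1}B^\top$ is antisymmetric, so
\begin{equation}\label{Lyap}
\Re\<H^{-1}\Lambda\xi,\xi\>=2\<A^0\xi,\xi\>\geq0,\qquad\xi\in\C^d .
\end{equation}
An eigenvector of $\Lambda$ cannot lie in $\ker A^0$, since it would then be an
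eigenvector of $B^\top$. Hence \eqref{Lyap} excludes eigenvalues on the imaginary
axis, and $\C^d=V_+\oplus V_-$, where $V_\pm$ is the spectral subspace for
$\{\pm\Re z>0\}$.

By \eqref{Lyap}, the form $\<H^{-1}\xi,\xi\>$ is nondecreasing along the flow
$e^{t\Lambda}$. It is therefore nonnegative on $V_+$ and nonpositive on $V_-$. Its
signature is $(d-1,1)$, so $\dim V_+\leq d-1$ and $\dim V_-\leq1$, and both are
equalities. The eigenvalue $\mu$ on $V_-$ is real because $\Lambda$ is real.

Since $A^0\eta\neq0$, the normalization is possible, and \eqref{Lyap} then gives
$H^{-1}\eta\cdot\eta=-2$. Hence
$\det(H+\eta\eta^\top)=(1+H^{-1}\eta\cdot\eta)\det H=|\det H|>0$. As
$H+\eta\eta^\top\geq H$ has at least $d-1$ positive eigenvalues, it is positive
definite.
\end{proof}

\subsection{An a priori estimate}

For $\m\in\uuu^{(0)}$, let $\Gamma_\m$ be the Gaussian
$e^{-\Hess f(\m)(x-\m)\cdot(x-\m)/2h}$, normalized in $L^2$. We write
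$D=-i\nabla$, and $\Sob^s$ for the Sobolev spaces on $\R^d$.

\begin{proposition}\label{gap}
There is $\varepsilon_*>0$ such that, for $h$ small, $\Re z\leq\varepsilon_*h$ and
$u\in\mathcal D(P)$,
\[
2\varepsilon_*h\|u\|\leq\|(P-z)u\|+h\sum_{\m\in\uuu^{(0)}}|\<u,\Gamma_\m\>| .
\]
\end{proposition}

\begin{proof}
Otherwise there are sequences $h\to0$, $z\in\C$ and $u\in C_c^\infty$ with
$\|u\|=1$, $\Re z\leq o(h)$, $\|(P-z)u\|=o(h)$ and $\<u,\Gamma_\m\>\to0$ for all
$\m$. We omit the index and pass to subsequences freely. By \eqref{energy},
$\Re z=o(h)$. With $\tau=\Im z/h$, we obtain
\begin{equation}\label{small}
\|(P-ih\tau)u\|=o(h),\quad\|A^{1/2}\nabla_fu\|^2=o(h),\quad
\|A^{1/2}h\nabla u\|^2+\int c^0|u|^2=\ooo(h).
\end{equation}

\emph{Step 1: the mass stays at distance $\ooo(\sqrt h)$ from $\uuu$.}
Fix $R\geq1$ and put
\[
w=\frac{c^0}{c^0+R^2h},\qquad
\overline w=\frac1{2T}\int_{-T}^Tw\circ\Theta_t\,dt,\qquad
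G=\frac1{2T}\int_{-T}^T\int_0^tw\circ\Theta_s\,ds\,dt,
\]
so that $b^0\cdot\nabla G=\overline w-w$. As $c^0\geq0$ has bounded Hessian,
$|\nabla c^0|^2\leq Cc^0$. Also $d\Theta_s$ is bounded for $|s|\leq T$. Hence
$|G|+\sqrt h|\nabla G|\leq C$. Integration by parts gives
\[
\Re\<(P-ih\tau)u,Gu\>=\int G|A^{1/2}\nabla_fu|^2+h\Re\<A\nabla_fu,u\nabla G\>
-\frac h2\int(b\cdot\nabla G)|u|^2 .
\]
By \eqref{small}, every term other than the last is $o(h)$. Since $b-b^0=\ooo(h)$,
it follows that
\[
\int\overline w|u|^2=\int w|u|^2+o(1)\leq CR^{-2}+o(1).
\]
Let $\delta=\dist(x,\uuu)\geq R\sqrt h$, with $R^2h\leq1$. Then
$\overline w(x)\geq1/C$, where $C$ is independent of $R$. Indeed, if $\delta$ is
below a small fixed constant, then $c^0(\Theta_tx)+R^2h\leq C\delta^2$ for
$|t|\leq T$, and we apply \eqref{Harmo} at $(x,0)$. For larger $\delta$, we use
$w\geq c^0/(c^0+1)$ and \eqref{Hypo}. Thus
\begin{equation}\label{tight}
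\limsup\int_{\dist(x,\uuu)\geq R\sqrt h}|u|^2\leq CR^{-2}
\qquad\text{for all }R\geq1 .
\end{equation}

\emph{Step 2: the rescaled sequence converges weakly to zero.}
By \eqref{tight}, there are $\bu\in\uuu$ and a fixed $\chi\in C_c^\infty$, equal to
$1$ near $\bu$ and to $0$ near the other critical points, such that
$\|\chi u\|\geq1/C$. By \eqref{small} and \eqref{tight},
\[
[P,\chi]u=-2h^2\nabla\chi\cdot A\nabla u-h^2\div(A\nabla\chi)u+h(b\cdot\nabla\chi)u
=o(h)\quad\text{in }L^2.
\]
Put $x=\bu+\sqrt hy$ and $v(y)=h^{d/4}(\chi u)(x)$, so that $\|v\|\geq1/C$. In the
variable $y$, we have $h^{-1}P=Y+X$ with
\[
Y=-\div A_h\nabla+c_h=\widetilde\nabla^\dagger A_h\widetilde\nabla,\qquad
X=b_h\cdot\nabla+\tfrac12\div b_h .
\]
Here $A_h(y)=A(x,h)$, $b_h(y)=h^{-1/2}b(x,h)$, $c_h(y)=h^{-1}c(x,h)$ and
$\widetilde\nabla=\nabla_y+h^{-1/2}(\nabla f)(x)$. Locally uniformly with all
derivatives, $A_h\to A^0$, $b_h\to By$ and $h^{-1/2}(\nabla f)(x)\to Hy$. The
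preceding estimates give, in $L^2$,
\begin{equation}\label{rescaled}
(Y+X-i\tau)v\to0,\qquad A_h\widetilde\nabla v\to0,\qquad A_h\nabla v=\ooo(1).
\end{equation}

Let $v_\infty$ be a weak limit of $v$, and suppose that $v_\infty\neq0$. In the
sense of distributions, \eqref{rescaled} gives $A^0(\nabla+Hy)v_\infty=0$ and
$Yv\to0$, whence $i\tau v\to(By\cdot\nabla+\frac12\tr B)v_\infty$. So $\tau$
converges. Since $By\cdot Hy=0$, the function $V=e^{Hy\cdot y/2}v_\infty$ satisfies
\[
A^0\nabla V=0,\qquad By\cdot\nabla V=\zeta V\quad\text{for some }\zeta\in\C .
\]
The space of $\xi\in\R^d$ such that $\xi\cdot\nabla V=0$ contains the range of
$A^0$. It is $B$-invariant, because $[\xi\cdot\nabla,By\cdot\nabla]=B\xi\cdot\nabla$.
By Lemma~\ref{critical} its orthogonal complement is zero, so $V$ is a nonzero
constant. As $v_\infty\in L^2$, this forces $H>0$, that is $\bu\in\uuu^{(0)}$, and
then contradicts $\<u,\Gamma_\bu\>\to0$.

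Thus $v\to0$ weakly. Using \eqref{tight} and Rellich's theorem, and the uniform
boundedness of $A_h$ and $db_h$, we obtain
\begin{equation}\label{weak}
\|v\|_{\Sob^{-1}}\to0,\qquad\|(A_h-A^0)v\|+\|(db_h-B)v\|\to0 .
\end{equation}

\emph{Step 3: the convergence is strong.}
We repeat Step 1 in the frequency variable. Now put
\[
w(\xi)=\frac{A^0\xi\cdot\xi}{\<\xi\>^2},\quad
\overline w(\xi)=\frac1{2T}\int_{-T}^Tw(e^{tB^\top}\xi)\,dt,\quad
G(\xi)=C_0+\frac1{2T}\int_{-T}^T\int_0^tw(e^{sB^\top}\xi)\,ds\,dt,
\]
with $C_0$ so large that $G\geq1$. Then $B^\top\xi\cdot\nabla G=\overline w-w$, and
$G$ and $\sqrt G$ are symbols of order zero. With $g=\sqrt G(D)$, \eqref{rescaled}
gives
\begin{equation}\label{IMS}
o(1)=\Re\<(Y+X-i\tau)v,g^2v\>
=\<Ygv,gv\>+\tfrac12\<[g,[g,Y]]v,v\>+\tfrac12\<[G(D),X]v,v\> .
\end{equation}
The first term on the right is nonnegative, as $Y\geq0$ on $C_c^\infty$ and hence on
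the Schwartz space. By \eqref{growth}, the derivatives of order at least two of
$A_h$, $b_h$ and $c_h$ are $\ooo(h)$, $\ooo(\sqrt h)$ and $\ooo(1)$ respectively.
Since Fourier multipliers commute with $\nabla$, Lemma~\ref{comm} and \eqref{weak}
give
\begin{align*}
|\<[g,[g,Y]]v,v\>|&\leq Ch\|v\|^2+C\|v\|_{\Sob^{-1}}^2=o(1),\\
\<[G(D),X]v,v\>&=\sum_{j,k}\big\<(\xi_j\partial_kG)(D)v,(\partial_kb_{h,j})v\big\>
+\ooo(\sqrt h)=\<(\overline w-w)(D)v,v\>+o(1).
\end{align*}
So \eqref{IMS} yields $\<\overline w(D)v,v\>\leq\<w(D)v,v\>+o(1)$.

Let $W=\<D\>^{-2}\nabla v$. It is bounded in $\Sob^1$ and tends to $0$ in $L^2$, and
\[
\<w(D)v,v\>=\<A_h\nabla v,W\>+\<(A^0-A_h)\nabla v,W\> .
\]
The first term tends to $0$ by \eqref{rescaled}. So does the second: integrate by
parts and use \eqref{weak} and $\nabla A_h=\ooo(\sqrt h)$. Hence
$\<\overline w(D)v,v\>\to0$. But \eqref{Kalman} gives
$1\leq C\overline w(\xi)+\<\xi\>^{-2}$. Therefore $\|v\|\to0$, a contradiction.
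\end{proof}

\section{Approximate solutions near the saddle points}\label{s3}

Fix a saddle point, placed at $\s=0$, and either sign of $\eta$. Put
\[
y=x/\sqrt h,\qquad\gamma(y)=e^{-(\eta\cdot y)^2/2},\qquad
U_0(y)=\frac1{\sqrt{2\pi}}\int_{-\infty}^{\eta\cdot y}e^{-t^2/2}\,dt .
\]
Let $\mathcal G$ be the space of functions $q\gamma$ with $q$ a real polynomial in
$y$. It is stable under differentiation and contains the components of
$\nabla U_0=(2\pi)^{-1/2}\gamma\eta$.

\subsection{Polynomial corrections}

Write $L_+$ in the variable $y$, and expand its coefficients in powers of $h$ and
of $x=\sqrt hy$. Since $\nabla f$ and $b^0$ vanish at $\s$, this gives
\begin{equation}\label{Taylor}
L_+\sim\sum_{j\geq0}h^{j/2}L_j,\qquad L_0=-\div A^0\nabla+\Lambda^\top y\cdot\nabla .
\end{equation}
Each $L_j$ has order at most two, real polynomial coefficients and no term of
order zero. It preserves parity for even $j$ and reverses it for odd $j$, because
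the expansion is invariant under $(y,\sqrt h)\mapsto(-y,-\sqrt h)$. By
Lemma~\ref{saddle},
\[
L_0U_0=(2\pi)^{-1/2}(A^0\eta\cdot\eta+\mu)(\eta\cdot y)\gamma=0 .
\]

\begin{lemma}\label{invert}
The operator $L_0$ is a bijection of $\mathcal G$.
\end{lemma}

\begin{proof}
From $\Lambda\eta=\mu\eta$ and $A^0\eta\cdot\eta=|\mu|$ we get
$L_0\gamma=|\mu|\gamma$. Hence
\[
\gamma^{-1}L_0\,\gamma=|\mu|+My\cdot\nabla-\div A^0\nabla,\qquad
M^\top=\Lambda+2\eta\eta^\top A^0,
\]
as operators. (The matrix $M$ also governs the transport equations of \cite{BLM}.)
We have $M^\top\eta=|\mu|\eta$, and $M^\top$ induces the same map as $\Lambda$ on
$\C^d/\C\eta$. So the eigenvalues $\nu_1,\dots,\nu_d$ of $M$ have positive real part.

Choose complex linear coordinates in which $M$ is triangular, and order the
monomials $y^\alpha$ by degree and then lexicographically. On the polynomials of
degree at most $n$, the operator above is triangular, with diagonal entries
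$|\mu|+\sum_k\alpha_k\nu_k\neq0$. It is thus invertible for every $n$, and its
inverse is real since the operator is.
\end{proof}

We can therefore define, for $j\geq1$ and for any integer $N\geq1$,
\begin{equation}\label{vs}
U_j=-L_0^{-1}\sum_{k=1}^jL_kU_{j-k}\in\mathcal G,\qquad
v_\s(x)=\sum_{j=0}^{2N}h^{j/2}U_j(x/\sqrt h).
\end{equation}
As $U_0-\frac12$ is odd, induction shows that $\nabla U_j=p_j\gamma$, where $p_j$ is a
vector of polynomials of parity $(-1)^j$. From now on, constants may depend on $N$.

\subsection{Local estimates}

By Lemma~\ref{saddle}, for every small enough $r>0$,
\begin{equation}\label{phase}
\phi(x):=f(x)-f(\s)+\tfrac12\big(\eta\cdot(x-\s)\big)^2\geq|x-\s|^2/C
\qquad\text{for }|x-\s|\leq2r .
\end{equation}
For such an $r$, set
$\|v\|_\s^2=(\pi h)^{-d/2}\int_{|x-\s|<r}|v|^2e^{-2(f-f(\s))/h}\,dx$.

\begin{proposition}\label{local}
One has $\|L_+v_\s\|_\s=\ooo(h^N)$, $\|L_-v_\s\|_\s=\ooo(1)$ and
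\[
h\|A^{1/2}\nabla v_\s\|_\s^2=\sum_{n=0}^{N-1}\beta_{\s,n}h^n+\ooo(h^N),\qquad
\beta_{\s,0}=\frac{|\mu|}{2\pi|\det H|^{1/2}},
\]
where the $\beta_{\s,n}$ are real and independent of $N$.
\end{proposition}

\begin{proof}
By \eqref{phase}, $\gamma(y)e^{-(f-f(\s))/h}=e^{-\phi/h}\leq e^{-|y|^2/C}$. Hence
\begin{equation}\label{moments}
\|\<y\>^k\gamma\|_\s=\ooo(1)\qquad\text{for every }k .
\end{equation}
The first and second $y$-derivatives of $v_\s$ are $\ooo(\<y\>^C\gamma)$. For
$|x|\leq r$, Taylor's formula shows that the coefficients in the variable $y$ of
$L_-$ are $\ooo(\<y\>)$, and that those of $L_+-\sum_{j\leq2N}h^{j/2}L_j$ are
$\ooo(h^N\<y\>^C)$. Neither operator has a term of order zero. With \eqref{vs}, this
gives $L_-v_\s=\ooo(\<y\>^C\gamma)$ and $L_+v_\s=\ooo(h^N\<y\>^C\gamma)$. The first
two claims follow from \eqref{moments}.

Next, $h\|A^{1/2}\nabla v_\s\|_\s^2$ is the sum over $0\leq j,k\leq2N$ of
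\[
I_{j,k}=(\pi h)^{-d/2}\int_{|x|<r}h^{(j+k)/2}A\,p_j(x/\sqrt h)\cdot p_k(x/\sqrt h)\,
e^{-2\phi/h}\,dx .
\]
By parity, $h^{j/2}p_j(x/\sqrt h)$ is a polynomial in $x$, $h$ and $h^{-1}$. So
Laplace's method expands $I_{j,k}$ in integer powers of $h$, with real coefficients.
By \eqref{moments}, $I_{j,k}=\ooo(h^{(j+k)/2})$. Thus the coefficient of $h^n$ only
involves the terms with $j+k\leq2n$, and it is the same for all $N>n$. The leading
coefficient is $\lim I_{0,0}=(2\pi)^{-1}(A^0\eta\cdot\eta)\det(H+\eta\eta^\top)^{-1/2}$,
which has the stated value by Lemma~\ref{saddle}.
\end{proof}

\section{Global quasimodes}\label{s4}

\subsection{Gluing}

\begin{lemma}\label{topo}
Let $\m\neq\um$, $E=E(\m)$ and $K=\{f\leq\sigma(\m)\}$. Near each point of
$\overline E\setminus\bj(\m)$, the set $\overline E$ coincides with $K$. Near
$\s\in\bj(\m)$, it coincides with $K\cap\{\eta(\s)\cdot(x-\s)\geq0\}$, for a suitable
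sign of $\eta(\s)$.
\end{lemma}

\begin{proof}
Write $\sigma=\sigma(\m)$. Only points $x_0\in\partial E$ need attention. There
$f(x_0)=\sigma$, and $x_0$ is not a local minimum. The implicit function theorem or
the Morse lemma gives arbitrarily small open neighborhoods $W$ of $x_0$ such that
$W_-=W\cap\{f<\sigma\}$ is dense in $W\cap K$. The set $W_-$ has two components if
$x_0$ is a saddle point, and is connected otherwise. If $x_0\notin\bj(\m)$, it
follows that $W_-\subset E$, which proves the first claim.

If $x_0=\s\in\bj(\m)$, then $W\cap E$ is one of the two components of $W_-$. By
\eqref{phase}, $\eta\cdot(x-\s)$ does not vanish on $W\cap K\setminus\{\s\}$. It takes
both signs on $W_-$, as one sees on the line through $\s$ in the negative
eigendirection of $H$. So its sign distinguishes the two components. Taking closures
proves the second claim.
\end{proof}

We choose the sign of $\eta(\s)$ accordingly. For $\m\neq\m'$ with
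$\sigma(\m)\geq\sigma(\m')$, we have
\begin{equation}\label{nested}
\overline{E(\m')}\cap\overline{E(\m)}=\emptyset\qquad\text{or}\qquad
\overline{E(\m')}\subset E(\m).
\end{equation}
If $\sigma(\m)>\sigma(\m')$, this holds because $\overline{E(\m')}$ is a connected
subset of $\{f<\sigma(\m)\}$. If $\sigma(\m)=\sigma(\m')$, the two sets are distinct
components of the same sublevel set. By Lemma~\ref{topo}, a common boundary point
would lie in $\bj(\m)\cap\bj(\m')$, which is empty by \eqref{Gener}.

Put $\Omega_\m=\{\dist(x,E(\m))<2r\}$ and $W_\s=\{|x-\s|<2r\}$. By \eqref{Gener} and
\eqref{nested}, we can fix $r>0$ so small that:
\begin{itemize}
\item[(a)] the balls $W_\s$, $\s\in\bigcup_\m\bj(\m)$, are disjoint and contain no
minimum, and both \eqref{phase} and the second claim of Lemma~\ref{topo} hold in them;
\item[(b)] each $\m$ is the only point minimizing $f$ on $\overline{\Omega_\m}$;
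\item[(c)] if $\m\neq\m'$ and $\sigma(\m)\geq\sigma(\m')$, then either
$\Omega_{\m'}\cap\Omega_\m=\emptyset$ or
$\Omega_{\m'}\subset E(\m)\setminus\bigcup_{\s\in\bj(\m)}W_\s$.
\end{itemize}

Let $\m\neq\um$, with $E$ and $K$ as above. By Lemma~\ref{topo}, the disjoint sets
\[
\overline E\setminus\bj(\m)\qquad\text{and}\qquad
(K\setminus\overline E)\cup\{\dist(x,E)\geq r\}
\]
are closed in $\R^d\setminus\bj(\m)$. So there is
$\theta\in C^\infty(\R^d\setminus\bj(\m);[0,1])$, independent of $h$, equal to $1$ near
the first set and to $0$ near the second. Choose $\chi_\s\in C_c^\infty(W_\s;[0,1])$
equal to $1$ for $|x-\s|\leq r$, and put
\[
v_\m=\Big(1-\sum_{\s\in\bj(\m)}\chi_\s\Big)\theta+\sum_{\s\in\bj(\m)}\chi_\s v_\s
\ \in C_c^\infty(\Omega_\m).
\]
This function and its derivatives are bounded by powers of $h^{-1}$. With
$v_{\um}=1$, our quasimodes are
\[
\psi_\m=v_\m e^{-(f-f(\m))/h},\qquad
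\varphi_\m=\psi_\m/\|\psi_\m\|\in\mathcal D(P)\cap\mathcal D(P^*),\qquad\m\in\uuu^{(0)} .
\]

\subsection{Interaction coefficients}

\begin{proposition}\label{quasi}
There are real numbers $\kappa_\m=\kappa_\m(h)$, independent of $N$, with
$\kappa_{\um}=0$ and with $\kappa_\m$ of the form \eqref{EK} for $\m\neq\um$, such
that for every $N$ and all $\m,\m'\in\uuu^{(0)}$:
\begin{itemize}
\item[$i)$] $\|\varphi_\m-\Gamma_\m\|\to0$ and
$\<\varphi_\m,\varphi_{\m'}\>=\delta_{\m,\m'}+\ooo(h^N)$;
\item[$ii)$] $\<P\varphi_\m,\varphi_{\m'}\>=\delta_{\m,\m'}\kappa_\m(1+\ooo(h^N))$;
\item[$iii)$] $\|P\varphi_\m\|=\ooo(h^N\sqrt{h\kappa_\m})$ and
$\|P^*\varphi_\m\|=\ooo(\sqrt{h\kappa_\m})$.
\end{itemize}
\end{proposition}

\begin{proof}
We have $v_\m=1$ near $\m$. By (b), and by \eqref{Confin} if $\m=\um$, the $L^2$ norm
of $\psi_\m$ outside any fixed neighborhood of $\m$ is exponentially small. Laplace's
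method then gives $i)$ and
\begin{equation}\label{norm}
\|\psi_\m\|^2\sim(\pi h)^{d/2}(\det\Hess f(\m))^{-1/2}
\Big(1+\sum_{n\geq1}\beta_{\m,n}h^n\Big),
\end{equation}
with real coefficients independent of $N$.

Let $\m\neq\m'$ and $\sigma(\m)\geq\sigma(\m')$. By (c), $v_\m$ is constant on
$\Omega_{\m'}$, so $P\varphi_\m=P^*\varphi_\m=0$ there. Hence
$\<P\varphi_\m,\varphi_{\m'}\>=\<P\varphi_{\m'},\varphi_\m\>=0$. Also
$P\varphi_{\um}=P^*\varphi_{\um}=0$.

It remains to treat $\m=\m'\neq\um$. We claim that, on the compact set of
$x\in\overline{\Omega_\m}$ with $\dist(x,\bj(\m))\geq r$,
\begin{equation}\label{outside}
\big(|\nabla v_\m|+|\nabla^2v_\m|\big)e^{-(f-\sigma(\m))/h}=\ooo(e^{-1/(Ch)}).
\end{equation}
It suffices to check this near each point $x_0$ of that set. If $f(x_0)>\sigma(\m)$,
the exponential factor gives it. Otherwise $x_0\in K$, and $\theta$ is constant near
$x_0$. So is $v_\m$, unless $x_0$ lies in some $W_\s$ with $\s\in\bj(\m)$. In that
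case $\eta\cdot(x_0-\s)\neq0$ by \eqref{phase}, and Lemma~\ref{topo} shows that
$\theta$ is the indicator function of $\{\eta\cdot(x-\s)>0\}$ near $x_0$. With
$y=(x-\s)/\sqrt h$, we then have $|U_0(y)-\theta|\leq\gamma(y)$. Thus
$v_\m-\theta=\chi_\s(v_\s-\theta)$ and its derivatives are $\ooo(h^{-C}\gamma(y))$
near $x_0$, and \eqref{outside} follows from \eqref{phase}.

Since $\psi_\m$ is real, \eqref{energy}, \eqref{conj} and \eqref{outside} give
\begin{align*}
\<P\psi_\m,\psi_\m\>&=h(\pi h)^{d/2}e^{-2S(\m)/h}
\Big(\sum_{\s\in\bj(\m)}h\|A^{1/2}\nabla v_\s\|_\s^2+\ooo(e^{-1/(Ch)})\Big),\\
\|P\psi_\m\|^2&=h^2(\pi h)^{d/2}e^{-2S(\m)/h}
\Big(\sum_{\s\in\bj(\m)}\|L_+v_\s\|_\s^2+\ooo(e^{-1/(Ch)})\Big),
\end{align*}
and the second formula also holds with $P^*$ and $L_-$. Divide by \eqref{norm} and
apply Proposition~\ref{local}. The first formula shows that
$\<P\varphi_\m,\varphi_\m\>/(Z(\m)he^{-2S(\m)/h})$ agrees, up to $\ooo(h^N)$, with a
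real formal series $1+\sum_{j\geq1}a_{\m,j}h^j$ that does not depend on $N$. Define
$\kappa_\m$ as $Z(\m)he^{-2S(\m)/h}$ times a real function having this asymptotic
expansion, which exists by Borel's lemma. Then $ii)$ holds, and the second formula
gives $iii)$.
\end{proof}

\section{Proof of the main result}\label{s5}

Let $\varepsilon_*$ be given by Proposition~\ref{gap}. In this section
$\Re z<\varepsilon_*h$, and $h$ is small, depending on $N$.

\subsection{Reduction to a determinant}

Let $\Pi$ be the orthogonal projection onto the span $\mathcal F$ of the $\varphi_\m$.
By Proposition~\ref{quasi}, $\dim\mathcal F=n_0$, and $P\Pi$ and $\Pi P$ are bounded,
with exponentially small norms. Let $Q=(1-\Pi)P$, acting in $\mathcal F^\perp$ with
domain $\mathcal D(P)\cap\mathcal F^\perp$. Then $0\oplus Q$ is an exponentially small
perturbation of $P$, so $Q$ is closed and $Q+1$ is invertible.

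For $u$ in the domain of $Q$, we have $\<u,\Gamma_\m\>=o(1)\|u\|$. So
Proposition~\ref{gap} gives $\|(Q-z)u\|\geq\varepsilon_*h\|u\|$. By this uniform
bound, the resolvent set of $Q$ is closed as well as open in the half-plane, and
therefore contains it. Thus $R=R(z)=(Q-z)^{-1}(1-\Pi)$ is holomorphic there, with
$\|R\|\leq(\varepsilon_*h)^{-1}$.

By block elimination, $P-z$ is invertible exactly when
\[
F(z)=\Pi(P-z-PRP)\big|_{\mathcal F}
\]
is invertible. In that case $(P-z)^{-1}=R+J_+F^{-1}J_-$, with $J_+=(1-RP)\Pi$ and
$J_-=\Pi(1-PR)$. As $\det F(-1)\neq0$, the spectrum of $P$ in the half-plane is the
discrete set of zeros of $\det F$. The Riesz projection at such a zero is the residue
of $-J_+F^{-1}J_-$, so it has finite rank. Since $J_-J_+=\Pi+\Pi PR^2P\Pi=-F'$ on
$\mathcal F$, its trace is the residue of $\tr(F^{-1}F')$. Hence the algebraic
multiplicity of an eigenvalue is its order as a zero of $\det F$.

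\subsection{Location of the zeros}

By Proposition~\ref{quasi} and the bound on $R$,
\begin{align*}
\<F(z)\varphi_\m,\varphi_{\m'}\>
&=\<P\varphi_\m,\varphi_{\m'}\>-z\<\varphi_\m,\varphi_{\m'}\>
-\<RP\varphi_\m,P^*\varphi_{\m'}\>\\
&=\delta_{\m,\m'}(\kappa_\m-z)+\ooo(h^N)\sqrt{(\kappa_\m+|z|)(\kappa_{\m'}+|z|)},
\end{align*}
uniformly in $z$. The determinant of this matrix is $\det F(z)$ times a nonzero Gram
determinant. Pulling the factor $\sqrt{\kappa_\m+|z|}$ out of each row and column
shows that it equals $\prod_\m(\kappa_\m-z)+\ooo(h^N)\prod_\m(\kappa_\m+|z|)$. Since
$\kappa_{\um}=0$, it has the form $-z\Delta(z)$, where $\Delta$ is holomorphic and
\begin{equation}\label{det}
\Big|\Delta(z)-\prod_{\m\neq\um}(\kappa_\m-z)\Big|
\leq Ch^N\prod_{\m\neq\um}(\kappa_\m+|z|).
\end{equation}

Given an integer $k\geq1$, take $N=kn_0$. Let $\Omega$ be the union of the discs
$\{|z-\kappa_\m|<h^k\kappa_\m\}$, $\m\neq\um$. Outside $\Omega$,
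\[
\kappa_\m+|z|\leq2\kappa_\m+|\kappa_\m-z|\leq3h^{-k}|\kappa_\m-z| ,
\]
so the right side of \eqref{det} is $\ooo(h^k)\prod_{\m\neq\um}|\kappa_\m-z|$. Hence
$\Delta$ has no zero outside $\Omega$. By Rouch\'e's theorem, each component of
$\Omega$ contains as many zeros of $\Delta$ as numbers $\kappa_\m$, both counted with
multiplicity. In particular, the spectrum of $P$ in the half-plane consists of the
simple eigenvalue $\lambda(\um,h)=0$ and of $n_0-1$ nonzero eigenvalues. The case
$k=1$ fixes $h_0$.

List the nonzero eigenvalues by nondecreasing real part, and list the $\kappa_\m$,
$\m\neq\um$, in nondecreasing order. Let $\lambda(\m,h)$ be the eigenvalue with the same
rank as $\kappa_\m$. This labeling does not depend on $k$. Since the discs have real
centers, the components of $\Omega$ project onto disjoint intervals of the real axis.
So $\lambda(\m,h)$ and $\kappa_\m$ lie in the same component. That component has
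diameter $\ooo(h^k\kappa_\m)$, because there are fewer than $n_0$ discs and overlapping
discs have comparable centers. Therefore
\[
\lambda(\m,h)=\kappa_\m\big(1+\ooo(h^k)\big)\qquad\text{for every }k .
\]
As $\kappa_\m$ has the form \eqref{EK}, Theorem~\ref{main} is proved.\qed

\appendix

\section{Commutators with Fourier multipliers}

For a smooth function $a$ on $\R^d$, put
$|a|_n=\max_{n\leq|\alpha|\leq d+6}\sup|\partial^\alpha a|$.

\begin{lemma}\label{comm}
Let $q$ be a symbol of order zero, that is,
$\partial^\alpha q(\xi)=\ooo(\<\xi\>^{-|\alpha|})$ for all $\alpha$. Let $a$ be smooth,
with bounded derivatives of every order at least two. Then, with $C$ independent of $a$,
\begin{gather*}
\big\|[q(D),a]\big\|_{L^2\to\Sob^1}\leq C|a|_1,\\
\Big\|[q(D),a]-\frac1i\sum_k(\partial_ka)(\partial_kq)(D)\Big\|_{\Sob^{-1}\to\Sob^1}
\leq C|a|_2,\\
\big\|[q(D),[q(D),a]]\big\|_{\Sob^{-1}\to\Sob^1}\leq C|a|_2 .
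\end{gather*}
\end{lemma}

\begin{proof}
In the kernel of $q(D)\circ a$, expand $a(y')$ at $y$ by Taylor's formula. On the
Schwartz space, this gives
\[
[q(D),a]=\sum_{1\leq|\alpha|\leq d+2}\frac{i^{-|\alpha|}}{\alpha!}
(\partial^\alpha a)(\partial^\alpha q)(D)+\mathcal R .
\]
The kernel of $\mathcal R$ is $\sum_{|\alpha|=d+3}r_\alpha(y,y')k_\alpha(y-y')$. Here
$r_\alpha$ is a constant times a weighted mean of $\partial^\alpha a$ on the segment
$[y,y']$, and $k_\alpha$ is the inverse Fourier transform of $\partial^\alpha q$. This
symbol has order $-d-3$, so $k_\alpha$ is $C^2$ and its derivatives of order at most
two decay rapidly. Schur's test, applied to the kernel and to its derivatives of order
at most one in each variable, gives
$\|\mathcal R\|_{\Sob^{-1}\to\Sob^1}\leq C|a|_2$.

For $n\in\{1,2\}$, a term of the sum with $|\alpha|\geq n$ maps $\Sob^{1-n}$ to $\Sob^1$
with norm at most $C|a|_n$. This proves the first two bounds, using derivatives of $a$
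only up to order $d+5$. If $\mathcal R_2$ denotes the operator in the second bound, then
\[
[q(D),[q(D),a]]=\frac1i\sum_k[q(D),\partial_ka]\,(\partial_kq)(D)+[q(D),\mathcal R_2].
\]
The third bound thus follows from the first two.
\end{proof}

\end{document}
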